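\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{\mathfrak{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Homeo}{Homeo}
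\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Supp}{Supp}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\begin{document}

\title[Locally moving subgroups of $V$]{Semiconjugacy, conjugacy, and the locally moving subgroups of Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which locally moving groups of orientation-preserving homeomorphisms of the line or circle embed in Thompson's group $V$. First we show, with no further hypotheses, that every such embedding is semiconjugate to the given action. Then we show that an action on the circle that is a factor of the action of a subgroup of $V$ is conjugate into Thompson's group $T$. Hence a locally moving group on the line embeds in $V$ if and only if it is conjugate into $F$, and likewise for the circle and $T$. Finally, we classify the Bieri--Strebel groups on compact intervals that embed in $V$. In particular Cleary's group $F_\tau$ and the group $F_{\frac32}$ do not, which settles two problems of Hyde, Skipper, and Zaremsky.
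\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

An element of Thompson's group $V$ is a homeomorphism of $\Cantor=\{0,1\}^\N$ that acts by a prefix replacement $u\kappa\mapsto u'\kappa$ on each cone $u\Cantor$ of some finite partition. Thompson's group $T$ consists of the orientation-preserving homeomorphisms of $S^1=\R/\Z$ that send each sufficiently short standard dyadic interval $[i/2^n,(i+1)/2^n]$ affinely onto a standard dyadic interval, and $F$ is the stabilizer of $0$ in $T$. Binary expansion embeds $F$ and $T$ in $V$, and gives a \emph{semiconjugacy} $\Cantor\to S^1$, by which we mean a continuous equivariant surjection. (Groups act on the right, and maps are written on the right.) In this paper we show that $F$ and $T$ account for all the sufficiently rich groups of homeomorphisms of the line and circle that embed in $V$.

The richness condition is from \cite{brum21}. For $X=\R$ or $S^1$, a group $E\le\Homeo_+(X)$ is \emph{locally moving} if, for every open interval $I$, each point of $I$ is moved by some element of $E$ supported in $I$. Hyde, Skipper, and Zaremsky \cite[Theorem~B]{hsz} proved that if $E\le\Homeo_+(\R)$ is locally moving, finitely generated, has abelian groups of germs, and satisfies a finiteness condition called FG-filtered, then every embedding of $E$ in $V$ is semiconjugate to the action of $E$ on $\R\cup\{\infty\}$. Our first result removes every hypothesis except the first, and also covers the circle.

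\begin{lettertheorem}\label{thrm:semiconj}
Let $X$ be $\R$ or $S^1$, let $E\le\Homeo_+(X)$ be locally moving, and let $E$ act on $\Cantor$ through an arbitrary embedding into $V$.
\begin{enumerate}
\item If $X=\R$, then there is a semiconjugacy $\Cantor\to\R\cup\{\infty\}$.
\item If $X=S^1$, then there is a semiconjugacy $\Omega\to S^1$ for some $E$-invariant clopen $\Omega\subseteq\Cantor$.
\end{enumerate}
\end{lettertheorem}

When $E$ is simple in (ii), the set $\Omega$ is the support of $E$ in $\Cantor$ and the semiconjugacy is unique (Remark~\ref{rmk:T}). This provides the statement about copies of $T$ in $V$ that is asked for in the introduction of \cite{hsz}.

\medskip

In \cite[Theorem~C]{hsz} the semiconjugacy is used to obtain a necessary condition for embedding: under some additional hypotheses, the group of germs of $E$ at $\infty$ must be locally cyclic. Our main result is a necessary and sufficient condition, valid for all locally moving groups.

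\begin{lettertheorem}\label{thrm:main}
For a locally moving group $E\le\Homeo_+(\R)$, the following are equivalent.
\begin{enumerate}
\item $E$ embeds in $V$.
\item $E$ embeds in $F$.
\item Some orientation-preserving homeomorphism $\R\to(0,1)$ conjugates $E$ into $F$.
\end{enumerate}
Likewise, a locally moving group $E\le\Homeo_+(S^1)$ embeds in $V$ if and only if it embeds in $T$, if and only if it is conjugate in $\Homeo_+(S^1)$ to a subgroup of $T$.
\end{lettertheorem}

In particular, if $E$ embeds in $V$ then all its groups of one-sided germs are cyclic. The remaining hypothesis cannot be relaxed to the requirement that the action be minimal and every interval support a non-trivial element: both theorems then fail, even for finitely generated groups (Example~\ref{ex:sharp}).

The passage from Theorem~\ref{thrm:semiconj} to Theorem~\ref{thrm:main} is the main new step. It assumes nothing about the action beyond the existence of a semiconjugacy.

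\begin{lettertheorem}\label{thrm:factor}
Let $G\le V$ act on $S^1$ by orientation-preserving homeomorphisms, not necessarily faithfully. Suppose there is a semiconjugacy $Y\to S^1$ for some closed $G$-invariant $Y\subseteq\Cantor$. Then some $\theta\in\Homeo_+(S^1)$ conjugates the image of $G$ into $T$. If $G$ fixes $p\in S^1$ then we can arrange $(p)\theta=0$, so that the image is conjugated into $F$.
\end{lettertheorem}

Let us place these results among earlier ones. The finitely generated subgroups of $V$ were recently characterized as the groups with a faithful context-free action, by Bodart, D'Angeli, Perego, and Rodaro \cite{bdpr} and independently by Jaspars \cite{jaspars}. That criterion ranges over all actions of the group, whereas Theorem~\ref{thrm:main} involves only the given one; we will not use it. Recovering equivariant maps from algebraic data goes back to Rubin \cite{rubin89}, and results in the spirit of Theorem~\ref{thrm:semiconj} were proved by Le Boudec and Matte Bon for minimal actions of $T$ \cite{lbmb} and by Matte Bon for topological full groups \cite{mattebon18}. Obstructions to embedding in $F$ were developed by Lodha \cite{lodha20} and by Hyde and Moore \cite{hyde23}.

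\medskip

Our first application is to the Bieri--Strebel groups \cite{bieri16}. Let $I$ be a non-degenerate compact interval, $P\le\R_{>0}^\times$ a non-trivial subgroup, and $A\le\R$ a non-zero $\Z[P]$-submodule. Then $F(I;A,P)$ is the group of piecewise-linear homeomorphisms of $\R$ that are supported in $I$, have slopes in $P$, and have finitely many breakpoints, all in $A$.

\begin{lettercorollary}\label{cor:BS}
The group $F(I;A,P)$ embeds in $V$ if and only if $P=\langle n\rangle$ and $A=c\,\Z[\frac1n]$ for some integer $n\ge2$ and real $c>0$.
\end{lettercorollary}

Under finiteness hypotheses, the case of non-cyclic $P$ is in \cite{hsz}. Two examples with cyclic $P$ are left open there: Cleary's golden ratio group $F_\tau=F([0,1];\Z[\tau],\langle\tau\rangle)$, and $F_{\frac32}=F([0,1];\Z[\frac16],\langle\frac32\rangle)$. By Corollary~\ref{cor:BS} neither embeds in $V$. They were known not to embed in $F$, by \cite{hyde23} and \cite{bhm} respectively, because they contain an \emph{$F$-obstruction} (Definition~\ref{def:obstruction}). Our second application extends the non-embedding theorem of Hyde and Moore from $F$ to $V$. Here the group need not be locally moving.

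\begin{lettercorollary}\label{cor:obstruction}
A subgroup of $\PL_+([0,1])$ containing an $F$-obstruction does not embed in $V$.
\end{lettercorollary}

\section{Local systems of subgroups}\label{sec:local}

In this section and the next, $X$ is $\R$ or $S^1$, and $G$ is a group acting on $X$ by orientation-preserving homeomorphisms. For the sake of Corollary~\ref{cor:obstruction} we allow the action to have a kernel. In these two sections an \emph{interval} is the interior of a non-degenerate compact connected proper subset of $X$, with its natural linear order, and $J\Subset I$ means $\overline J\subseteq I$. The \emph{support} of an element or subgroup is the set of points it moves, and $H'$ is the commutator subgroup of $H$.

The arguments of this section are adapted from \cite[Section~2]{hsz}, and the commutator trick goes back to Higman \cite{higman54}; see also \cite{brum21}. Working with compactly supported elements from the start makes any assumption on germs unnecessary.

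\begin{definition}[Local system]
A \emph{local system} is a family of subgroups $H_I\le G$, indexed by the intervals of $X$, such that:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $H_J\le H_I$ whenever $J\subseteq I$, and $g^{-1}H_Ig=H_{I.g}$ for all $g\in G$;
\item $H_I$ and $H_J$ commute whenever $I\cap J=\emptyset$;
\item the support of $H_I$ in $X$ equals $I$.
\end{enumerate}
It is \emph{reduced} if $H_I=\bigcup_{J\Subset I}H_J$ for all $I$.
\end{definition}

A locally moving group has a local system, with $H_I$ the subgroup of elements supported in $I$. Any local system yields a reduced one upon replacing $H_I$ by $\bigcup_{J\Subset I}H_J$.

\begin{lemma}\label{lem:shrink}
Let $(H_I)$ be a local system, let $J\Subset(\ell,r)$ be intervals, and let $U$ be a neighborhood of a point $m\in(\ell,r)$. Then $J.h\subseteq U$ for some $h\in H_{(\ell,m)}H_{(m,r)}$.
\end{lemma}

\begin{proof}
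Enlarging $J$, assume $J=(c,d)$ with $c<m<d$. The supremum of the $H_{(\ell,m)}$-orbit of $c$ is fixed by $H_{(\ell,m)}$, so it equals $m$ by (L3). Thus $H_{(\ell,m)}$ moves $c$ arbitrarily close to $m$ while fixing $[m,r)$ pointwise. Treat $d$ in the same way using $H_{(m,r)}$.
\end{proof}

\begin{lemma}\label{lem:derived}
Let $(H_I)$ be a reduced local system. Then $(H_I')$ is a reduced local system, and every normal subgroup of $H_I$ that acts non-trivially on $X$ contains $H_I'$.
\end{lemma}

\begin{proof}
In the first statement only (L3) needs proof. Given $x\in I=(\ell,r)$, take $f\in H_I$ with $x.f>x$ and $g\in H_{(\ell,x.f)}$ with $x.g\ne x$. Then $x.fgf^{-1}g^{-1}=x.g^{-1}\ne x$.

Let $N$ be a normal subgroup of $H_I$ acting non-trivially. Choose $n\in N$ and an interval $U\Subset I$ with $U\cap U.n=\emptyset$. For $f,g\in H_U$, the element $[f,n]=f^{-1}(n^{-1}fn)$ lies in $N$, and its second factor commutes with $H_U$. Hence $[f^{-1},g]=[[f,n],g]\in N$, and so $H_U'\le N$. By Lemma~\ref{lem:shrink}, each $H_J'$ with $J\Subset I$ is conjugate in $H_I$ to a subgroup of $H_U'$. These groups have union $H_I'$, so $H_I'\le N$.
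\end{proof}

\begin{proposition}\label{prop:M}
If $G$ has a local system, then it has a reduced local system $(M_I)$ with the following properties.
\begin{enumerate}
\item Every proper normal subgroup of $M_I$ acts trivially on $X$.
\item Each $M_I$ is perfect and has no non-trivial finite quotient.
\item If $(\ell,r)$ is an interval and $\ell<a<b<r$, then $M_{(\ell,r)}=\langle M_{(\ell,b)},M_{(a,r)}\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a reduced local system $(H_I)$ and set $M_I=H_I'$. By Lemma~\ref{lem:derived}, both $(M_I)$ and $(M_I')$ are reduced local systems. Thus $M_I'$ is a normal subgroup of $H_I$ acting non-trivially, so it contains $M_I$, and $M_I$ is perfect. Now (i) is Lemma~\ref{lem:derived} applied to $(M_I)$. The image of $M_I$ in $\Homeo_+(I)$ is non-trivial and torsion-free, so finite index subgroups of $M_I$ act non-trivially, and the rest of (ii) follows from (i). For (iii), let $J\Subset(\ell,r)$ and apply Lemma~\ref{lem:shrink} with $m\in U=(a,b)$. It shows that an element of $\langle M_{(\ell,b)},M_{(a,r)}\rangle$ conjugates $M_J$ into $M_{(a,b)}$. Hence this subgroup contains every such $M_J$, and therefore $M_{(\ell,r)}$.
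\end{proof}

\section{A semiconjugacy}\label{sec:semiconj}

Now suppose in addition that $G\le V$ and that $G$ has a local system. Fix $(M_I)$ as in Proposition~\ref{prop:M}. Write $\Omega_I$ for the support of $M_I$ in $\Cantor$, a non-empty open set, and put $\Omega=\bigcup_I\Omega_I$. Note that $\Omega_I.g=\Omega_{I.g}$ for $g\in G$.

We need two facts about $V$. The germ of an element of $V$ at a fixed point is determined by the change in prefix length, so groups of germs of $V$ are cyclic. Since $M_I$ is perfect, this gives:
\begin{equation}\label{eq:germ}
\text{if $\kappa\notin\Omega_I$, then each element of $M_I$ is the identity near $\kappa$.}
\end{equation}
The other fact comes from Brin's description of the dynamics of an element of $V$, by passing to a power that fixes all periodic points.

\begin{cit}[{\cite[Section~10]{brin04}, see also \cite[Lemma~5.5]{hurtado19}}]\label{cit:dynamics}
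Every element of $V$ has a positive power $a$ with the following property. The set $R$ of fixed points at which $a$ has non-trivial germ is finite, and for each $\kappa\in\Cantor$ moved by $a$, the sequence $\kappa.a^n$ converges to a point of $R$.
\end{cit}

The next result generalizes the key disjointness result of \cite{hsz}, which is proved there using action graphs. We instead let a centralizer act on the finite set $R$, a technique of Bleak and Salazar-D\'iaz \cite{bleak13}.

\begin{proposition}[Disjointness]\label{prop:disjoint}
If $I\cap J=\emptyset$ then $\Omega_I\cap\Omega_J=\emptyset$.
\end{proposition}

\begin{proof}
Take an element of $M_I$ acting non-trivially on $X$, and let $a$ and $R$ be given by Citation~\ref{cit:dynamics}. Then $a$ still acts non-trivially on $X$. The group $M_J$ centralizes $a$, so it permutes $R$, and it fixes $R$ pointwise by Proposition~\ref{prop:M}(ii). By \eqref{eq:germ}, each $b\in M_J$ is the identity near $R$. If $a$ moves $\kappa\in\Cantor$, then $b$ fixes $\kappa.a^n$ for large $n$, and since $b$ commutes with $a$ it fixes $\kappa$. This shows that $a$ fixes $\Omega_J$ pointwise.

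The set $\Omega_J$ is $M_I$-invariant by (L2). The kernel of the action of $M_I$ on it contains $a$, and so is all of $M_I$ by Proposition~\ref{prop:M}(i).
\end{proof}

As in \cite{hsz}, the supports now determine a map.

\begin{lemma}\label{lem:phi}
There is a continuous equivariant map $\phi\colon\Omega\to X$ with $(I)\phi^{-1}=\Omega_I$ for all $I$.
\end{lemma}

\begin{proof}
Let $\kappa\in\Omega_I$. Then $\kappa\in\Omega_{J_0}$ for some $J_0\Subset I$. By Proposition~\ref{prop:M}(iii) we can inductively choose $J_{n+1}$ to be the left or right two-thirds of $J_n$, in such a way that $\kappa\in\Omega_{J_{n+1}}$. The closures of the $J_n$ meet in a point $x\in I$, and $\kappa\in\Omega_U$ for every interval $U$ containing $x$. By Proposition~\ref{prop:disjoint} no other point of $X$ has this last property, so we may define $(\kappa)\phi=x$. The equality $(I)\phi^{-1}=\Omega_I$ holds by construction, and it implies continuity and equivariance.
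\end{proof}

The following lemma takes the place of the FG-filtered hypothesis.

\begin{lemma}\label{lem:proper}
The map $\phi$ is proper and surjective.
\end{lemma}

\begin{proof}
Given $I$, choose $J\Supset I$, and use Lemma~\ref{lem:shrink} to find $g\in M_J$ with $I\cap I.g=\emptyset$. Then $g$ moves every point of $\Omega_I$. By \eqref{eq:germ}, $g$ is the identity near each point of $\Cantor\setminus\Omega$. Hence the closure of $\Omega_I$ in $\Cantor$ lies in $\Omega$. A compact subset of $X$ is covered by finitely many intervals, so its preimage is a closed subset of a compact subset of $\Omega$. Thus $\phi$ is proper. Its image is therefore closed, and it is dense because no $\Omega_I$ is empty.
\end{proof}

Theorem~\ref{thrm:semiconj} is a special case of the following.

\begin{theorem}\label{thrm:general}
Let $G\le V$ act on $X$ with a local system. If $X=\R$, then $\phi$ extends to a semiconjugacy $\Cantor\to\R\cup\{\infty\}$. If $X=S^1$, then $\Omega$ is clopen and $\phi\colon\Omega\to S^1$ is a semiconjugacy.
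\end{theorem}

\begin{proof}
If $X=\R$, send $\Cantor\setminus\Omega$ to $\infty$. The extension is equivariant, it is continuous since $\phi$ is proper, and its image is a compact set containing $\R$. If $X=S^1$, then the open set $\Omega$ is compact by properness.
\end{proof}

\begin{remark}\label{rmk:T}
The map $\phi$ is the only equivariant map $\Omega\to X$. Indeed, $\kappa\in\Omega$ is fixed by all the $M_I$ with $(\kappa)\phi\notin I$, and the only point of $X$ fixed by all these groups is $(\kappa)\phi$. Also, $\Omega$ is the support of the normal subgroup generated by the $M_I$, so it is the support of $G$ if $G$ is simple. For instance, every copy of $T$ in $V$ has clopen support, and this support has a unique semiconjugacy to the standard action on $S^1$.
\end{remark}

\section{A conjugacy}\label{sec:conj}

In this section we prove Theorems~\ref{thrm:factor} and~\ref{thrm:main}. The images of the cones under a semiconjugacy are permuted by each group element, up to finitely many exceptions, but they may be disconnected and may overlap in complicated ways. We will replace them by arcs, use the arcs to define a height function on their endpoints, and then subdivide the circle in order of height.

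An \emph{arc} $[a,b]$, for $a\ne b$ in $S^1=\R/\Z$, runs in the positive direction from its \emph{left endpoint} $a$ to its \emph{right endpoint} $b$. A \emph{left neighborhood} of $z$ is an arc with right endpoint $z$, and a \emph{right neighborhood} is an arc with left endpoint $z$. ``Almost all'' means all but finitely many.

\begin{definition}[Ruler]
A \emph{ruler} is a set $\cJ$ of arcs such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item for each $\varepsilon>0$, almost all members of $\cJ$ are shorter than $\varepsilon$;
\item for each $z\in S^1$ there are arbitrarily short members containing a left neighborhood of $z$, and the same holds on the right;
\item each right endpoint of a member is the right endpoint of arbitrarily short members, and the same holds for left endpoints.
\end{enumerate}
A group $G\le\Homeo_+(S^1)$ \emph{commensurates} $\cJ$ if, for each $g\in G$, we have $J.g\in\cJ$ for almost all $J\in\cJ$.
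\end{definition}

Until the end of the proof of Proposition~\ref{prop:ruler}, fix $G\le\Homeo_+(S^1)$ commensurating a ruler $\cJ$. Let $D_-$ and $D_+$ be the sets of left and right endpoints of members, and let $D=D_-\cup D_+$. The sets $D_\pm$ are $G$-invariant by (R3), and dense by (R2).

\begin{lemma}\label{lem:probe}
We can assign to almost every $x\in D$ an arc $P_x$ containing $x$, in such a way that:
\begin{enumerate}
\item for each $J\in\cJ$, we have $P_x\subseteq J$ for almost all $x\in D\cap J$;
\item for each $g\in G$, we have $P_{x.g}=P_x.g$ for almost all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $D_+$. The mirror image of the construction handles the invariant set $D\setminus D_+\subseteq D_-$. For $x\in D_+$ let $L_x$ be the largest member of $\cJ$ with right endpoint $x$, which exists by (R1). Call a member $[a,b]$ a \emph{cover} of $x$ if it properly contains $L_x$. In this case $b\ne x$, and we call $[x,b]$ the \emph{overhang} of the cover. By (R1) each $x$ has finitely many covers. If it has at least one, let $P_x$ be the smallest overhang.

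\smallskip
\emph{Claim: Given $J_0\in\cJ$ and $\varepsilon>0$, almost every $x\in D_+\cap J_0$ has a cover that is shorter than $\varepsilon$ and whose overhang lies in $J_0$.}
\smallskip

If not, there is a sequence of distinct counterexamples $x_n$ converging strictly from one side to some $z\in J_0$. The arcs $L_{x_n}$ are distinct, so their lengths tend to $0$.

Suppose $x_n\to z$ from the left, so $J_0$ contains a left neighborhood of $z$. There is a member $J\subseteq J_0$ shorter than $\varepsilon$ that contains a left neighborhood of $z$. This follows from (R3) if $z$ is the right endpoint of $J_0$, and from (R2) otherwise. For large $n$ the arc $J$ is a cover of $x_n$, a contradiction.

Suppose $x_n\to z$ from the right, so $[z,z+\delta]\subseteq J_0$ for some $0<\delta<\varepsilon$. If $z$ is interior to infinitely many of the $L_{x_n}$, let $J$ be one of these that is shorter than $\delta$. Otherwise $L_{x_n}\subseteq[z,x_n]$ for large $n$, and we let $J$ be a member shorter than $\delta$ containing a right neighborhood of $z$. In both cases, for large $n$ the arc $J$ is a cover of $x_n$ with overhang in $[z,z+\delta]$. This contradiction proves the claim.

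By (R2) and compactness, $S^1$ is a union of finitely many members. So the claim shows that $P_x$ is defined for almost all $x$, and that (i) holds.

Now fix $g\in G$. For almost all $x$, the element $g$ maps the members with right endpoint $x$ bijectively to those with right endpoint $x.g$, and then $L_{x.g}=L_x.g$. Let $\cA$ be the finite set of $J\in\cJ$ with $J.g\notin\cJ$. Apply the claim to each $J_0\in\cA$, with $\varepsilon$ smaller than the length of every arc in $\cA$. We find that for almost all $x$, the smallest overhang is attained by some cover outside $\cA$. The image of that cover under $g$ is a cover of $x.g$, so $P_{x.g}\subseteq P_x.g$. The same argument for $g^{-1}$ gives the reverse inclusion for almost all $x$.
\end{proof}

\begin{lemma}[Height function]\label{lem:height}
There is a finite-to-one function $h\colon D\to\Z_{\ge0}$ with the following property. For each $g\in G$ there is a finite set $Z\subseteq D$ such that $(x.g)h-(x)h$, for $x\in D\setminus Z$, depends only on the component of $S^1\setminus Z$ containing $x$.
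\end{lemma}

\begin{proof}
Let $(x)h$ be the number of members of $\cJ$ containing $P_x$, which is finite by (R1). Put $(x)h=0$ if $P_x$ is undefined. For any $k$, (R2) and compactness give a finite subset of $\cJ$ that covers each point of $S^1$ at least $k$ times. By Lemma~\ref{lem:probe}(i), $(x)h\ge k$ for almost all $x$. Thus $h$ is finite-to-one.

Given $g$, consider the finite sets $\cA=\cJ\setminus\cJ.g^{-1}$ and $\cB=\cJ\setminus\cJ.g$. Then $g$ maps $\cJ\setminus\cA$ bijectively to $\cJ\setminus\cB$. By parts (ii) and (i) of Lemma~\ref{lem:probe}, in that order, almost all $x\in D$ satisfy
\begin{align*}
(x.g)h-(x)h&=\#\{J\in\cB\mid P_{x.g}\subseteq J\}-\#\{J\in\cA\mid P_x\subseteq J\}\\
&=\#\{J\in\cB\mid x\in J.g^{-1}\}-\#\{J\in\cA\mid x\in J\}\text{.}
\end{align*}
Let $Z$ consist of the exceptional $x$ and the endpoints of the arcs in $\cA\cup\cB.g^{-1}$.
\end{proof}

The subdivision in the next proof is the Cartesian tree of $h$, in the sense of \cite{vuillemin80}.

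\begin{proposition}\label{prop:ruler}
For every $p\in D$ there is $\theta\in\Homeo_+(S^1)$ with $(p)\theta=0$ and $\theta^{-1}G\theta\le T$.
\end{proposition}

\begin{proof}
Cut the circle at $p$ and identify the result with $[0,1]$, so both $0$ and $1$ represent $p$. Define a total order $\prec$ on $D$ by putting $p$ first and ordering the other points by $h$, with ties broken from left to right. Every point has finitely many predecessors.

Starting from $[0,1]$, recursively split each closed interval into two \emph{children} at the $\prec$-least point of $D$ in its interior. Let $\cT$ be the resulting binary tree of intervals. Every $x\in D\cap(0,1)$ is eventually a splitting point, since otherwise the intervals containing $x$ would be split at infinitely many predecessors of $x$. As $D$ is dense, the maximal length at level $n$ of $\cT$ tends to $0$. Hence there is an increasing homeomorphism $\theta$ of $[0,1]$ taking $\cT$ to the tree of standard dyadic intervals.

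For an interval $[a,b]\subseteq[0,1]$ with endpoints in $D$, we have
\begin{equation}\label{eq:tree}
[a,b]\in\cT\iff\text{$a\prec x$ and $b\prec x$ for all $x\in D\cap(a,b)$.}
\end{equation}
The forward implication follows by induction on the level. For the converse, let $I$ be the smallest interval of $\cT$ containing $[a,b]$. Its splitting point lies in $(a,b)$, and so is preceded by $a$ and $b$. Hence neither $a$ nor $b$ is interior to $I$, and $I=[a,b]$.

Fix $g\in G$, take $Z$ from Lemma~\ref{lem:height}, and enlarge it to contain $p$ and $p.g^{-1}$. Since $Z$ is a finite subset of $D$, almost every $I\in\cT$ has no point of $Z$ in its interior. For such $I$, the image $I.g$ is a subinterval of $[0,1]$. On $(D\cap I)\setminus Z$ the map $g$ preserves the left-to-right order and changes $h$ by a constant, so it preserves $\prec$. Thus if $a\notin Z$ is an endpoint of $I$, then $a.g$ precedes all the points of $D$ interior to $I.g$. The same is true for an endpoint $a\in Z$ once $I$ is short enough, since the finitely many points of $Z.g$ each have finitely many predecessors. By \eqref{eq:tree}, $I.g\in\cT$ for almost all $I\in\cT$.

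Choose $n$ such that this holds for all $I$ of level at least $n$. The children of such an $I$ are sent to two intervals of $\cT$ that subdivide $I.g$, and these must be the children of $I.g$. So $\theta^{-1}g\theta$ sends each standard dyadic interval of level $n$ to a standard dyadic interval, respecting all further bisections, and hence affinely. Thus $\theta^{-1}g\theta\in T$.
\end{proof}

It remains to extract a ruler from a semiconjugacy. To obtain (R3) we discard a countable part of the image of each cone.

\begin{proof}[Proof of Theorem~\ref{thrm:factor}]
Let $\phi\colon Y\to S^1$ be the semiconjugacy. For a finite word $u$, let $K_u$ be the set of condensation points of the compact set $(u\Cantor\cap Y)\phi$, that is, the points all of whose neighborhoods meet it in an uncountable set. By the Cantor--Bendixson theorem $K_u$ is compact with no isolated points. We have $K_u=K_{u0}\cup K_{u1}$, and $K_u=S^1$ for $u$ the empty word. By uniform continuity the diameter of $K_u$ tends to $0$ as $|u|\to\infty$; say it is less than $1/4$ for $|u|\ge n_0$. For each such $u$ with $K_u\ne\emptyset$, let $J_u$ be the shortest arc containing $K_u$. Its endpoints lie in $K_u$ and its length is the diameter of $K_u$. Let $\cJ$ be the set of these arcs.

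Property (R1) is clear. For (R2), fix $z\in S^1$ and a side of $z$. For each $n\ge n_0$ the finitely many closed sets $K_u$ with $|u|=n$ cover $S^1$, so one of them accumulates at $z$ from that side, and then $J_u$ contains a neighborhood of $z$ on that side. For (R3), an endpoint $x$ of $J_u$ lies in $K_v$ for arbitrarily long words $v$ extending $u$. Since $x\in J_v\subseteq J_u$, it is an endpoint of $J_v$ on the same side. So $\cJ$ is a ruler.

Let $g\in G$. For almost all $u$, the element $g$ maps $u\Cantor$ onto a cone $u'\Cantor$ with $|u'|\ge n_0$, and then $K_u.g=K_{u'}$. For almost all $u$ such that $J_u$ is defined, the arc $J_u.g$ is also shorter than $1/2$, and so it equals $J_{u'}$. Hence the image of $G$ commensurates $\cJ$, and Proposition~\ref{prop:ruler} conjugates it into $T$.

Finally, suppose $G$ fixes $p$. Replace each member of $\cJ$ that has $p$ in its interior by the two arcs into which $p$ cuts it. The new family is still commensurated, and satisfies (R1), (R2), and (R3) at endpoints other than $p$. By (R2), the point $p$ is now a left endpoint of arbitrarily short members, and also a right endpoint of arbitrarily short members. So the new family is a ruler having $p$ as an endpoint, and Proposition~\ref{prop:ruler} applies with this $p$.
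\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
Clearly (iii) implies (ii), and (ii) implies (i). If (i) holds, then Theorem~\ref{thrm:semiconj} gives a semiconjugacy from $\Cantor$ to the circle $\R\cup\{\infty\}$, and Theorem~\ref{thrm:factor} with $p=\infty$ gives (iii). The argument for $E\le\Homeo_+(S^1)$ is the same, using $Y=\Omega$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

We begin with the Bieri--Strebel groups. Given $A$ and $P$, let $B\le A$ be the submodule generated by the elements $(\lambda-1)a$ for $\lambda\in P$ and $a\in A$. Both $A$ and $B$ are dense in $\R$.

\begin{cit}[{\cite[Theorem~A4.1]{bieri16}}]\label{cit:BS}
Let $a<b$ and $a'<b'$ lie in $A$. There is a piecewise-linear homeomorphism $[a,b]\to[a',b']$ with slopes in $P$ and finitely many breakpoints, all in $A$, if and only if $(b'-a')-(b-a)\in B$.
\end{cit}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
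Write $E=F(I;A,P)$. The ``if'' direction is well known, and can be seen as follows. Rescale so that $A=\Z[\frac1n]$, enlarge $I$ to have integer endpoints, and glue these endpoints together. The intervals $[i/n^k,(i+1)/n^k]$ with $k\ge1$ form a ruler commensurated by $E$, so Proposition~\ref{prop:ruler} embeds $E$ in $F$.

Now suppose $E$ embeds in $V$. The action on the interior of $I$ is locally moving, so by Theorem~\ref{thrm:main} it is conjugate into $F$. Pull back the standard dyadic intervals to get a binary tree $\cT$ of closed subintervals of $I$. For each $g\in E$ and all sufficiently short closed intervals $J$, we have $J\in\cT$ if and only if $J.g\in\cT$.

Fix any $\lambda\in P$ with $\lambda>1$. After translating by an element of $A$ and rescaling, which only multiplies $A$ by a constant, we can assume that $[-6\lambda,6\lambda]\subseteq\mathrm{int}(I)$. Consider an affine map $\gamma\colon x\mapsto\mu x+b$ with $\mu\in P$, $b\in B$, and $[-3,3].\gamma\subseteq\mathrm{int}(I)$. We have $a.\gamma-a\in B$ for all $a\in A$. So Citation~\ref{cit:BS} lets us interpolate between $\gamma$ and the identity on either side of $[-3,3]$, and $\gamma$ agrees on $[-3,3]$ with an element of $E$. Hence
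\begin{equation}\label{eq:affine}
J\in\cT\iff J.\gamma\in\cT\qquad\text{for all sufficiently short $J\subseteq[-3,3]$.}
\end{equation}
Let $B_0=B\cap[-\frac12,\frac12]$. For $\eta>0$, call $b\in B_0$ \emph{$\eta$-good} if $J+b$ and $J-b$ lie in $\cT$ for every $J\in\cT$ of length at most $\eta$ that meets $[-1,1]$. This property persists when $\eta$ decreases.

\smallskip
\emph{Step 1: For each $b\in B_0$ there is $\varepsilon_b>0$ such that $\lambda^{-k}b$ is $\lambda^{-k}\varepsilon_b$-good for all $k\ge0$.}
By density and compactness, there is a finite set $\Sigma$ of maps $x\mapsto\lambda x+d$, with $d\in B$ and $|d|\le\lambda+1$, such that each point of $[-1,1]$ is sent into $[-1,1]$ by one of them. Choose $\varepsilon_b\le1$ so that \eqref{eq:affine} holds for intervals of length at most $\varepsilon_b$ whenever $\gamma$ is in $\Sigma$ or is translation by $\pm b$. This gives the case $k=0$. Let $k\ge1$, and let $J\in\cT$ meet $[-1,1]$ and have length at most $\lambda^{-k}\varepsilon_b$. Choose $\gamma\in\Sigma$ such that $J.\gamma$ meets $[-1,1]$. Then $J.\gamma\in\cT$, so by induction
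\[
(J\pm\lambda^{-k}b).\gamma=J.\gamma\pm\lambda^{-(k-1)}b\in\cT\text{.}
\]
Now \eqref{eq:affine} gives $J\pm\lambda^{-k}b\in\cT$.

\smallskip
\emph{Step 2: For all small $\eta$, the group generated by the $\eta$-good elements contains no $t$ with $0<|t|\le\eta/2$.}
Fix $J_0\in\cT$ inside $[-\frac12,\frac12]$, and let $\eta$ be less than its length. By repeatedly passing to a longest child, we find $J\subseteq J_0$ in $\cT$ with length in $(\eta/2,\eta]$. Suppose $t$ is a sum of $\eta$-good elements and $0<|t|\le\eta/2$. We can order the summands so that all partial sums lie in $[-\frac12,\frac12]$: as long as terms of both signs remain, use one whose sign is opposite to that of the current sum (either one if the sum is $0$), and after that the partial sums move monotonically to $t$. Translating $J$ by one summand at a time shows that $J+t\in\cT$. But $J$ and $J+t$ have overlapping interiors and are not nested, which is impossible in $\cT$.

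\smallskip
\emph{Step 3: The slopes.}
Fix $b\in B_0$ with $b>0$. Both $b$ and $\lambda^{-1}b$ are $\eta$-good for small $\eta$, so by Step~2 they generate a discrete group. Thus $\lambda=p/q$ for coprime positive integers $p$ and $q$. The elements $b$ and $\lambda^{-k}b$ are $\lambda^{-k}\varepsilon_b$-good, and they generate $p^{-k}b\Z$. For large $k$, Step~2 gives $p^{-k}b>\lambda^{-k}\varepsilon_b/2$, that is, $q^k<2b/\varepsilon_b$. Hence $q=1$. We have shown that every $\lambda>1$ in $P$ is an integer. So $P$ is discrete, and $P=\langle n\rangle$ for an integer $n\ge2$.

\smallskip
\emph{Step 4: The breakpoints.}
Take $\lambda=n$ above, and again fix $b\in B_0$ with $b>0$. Any two elements of $B_0$ are $\eta$-good for small $\eta$, so they generate a discrete group, and it follows that $B\subseteq\Q b$. Suppose $b/m\in B$, with $m\ge1$ coprime to $n$. For large $k$ both $b/m$ and $n^{-k}b$ are $n^{-k}\varepsilon_b$-good, and they generate $m^{-1}n^{-k}b\Z$. By Step~2, $m<2b/\varepsilon_b$. Now if $rb\in B$ and $m$ is the part of the denominator of $r$ coprime to $n$, then $b/m\in B$, because $B$ is a $\Z[\frac1n]$-module containing $b$. Hence $B\subseteq\frac bN\Z[\frac1n]$ for some $N\ge1$. Since $\Z[\frac1n]$ is a principal ideal domain, $B$ is a cyclic module. Finally $B=(n-1)A$, so $A$ is a cyclic module too.
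\end{proof}

Next we turn to subgroups of $\PL_+([0,1])$ that need not be locally moving. An \emph{orbital} of an element or subgroup is a component of its support.

\begin{definition}[$F$-obstruction, {\cite{hyde23}}]\label{def:obstruction}
Suppose $f,g\in\PL_+([0,1])$ and $s<s.f\le s.g<s.fg=s.gf$. Sending $x$ to the point of the form $x.fg^{-m}$ in $[s,s.g)$ defines a homeomorphism of the circle obtained by gluing the ends of $[s,s.g]$. A pair $(f,g)$ is an \emph{$F$-obstruction} if, for some $s$, this construction applied to $(f,g)$ or to $(f^{-1},g^{-1})$ gives a homeomorphism with irrational rotation number.
\end{definition}

In \cite{hyde23}, an orbital on which the restricted group is locally moving is called resolvable.

\begin{cit}[{\cite[Theorem~2 and Sections~3 and~4]{hyde23}}]\label{cit:HM}\leavevmode
\begin{enumerate}
\item Let $J,K_1,\dots,K_n$ be orbitals of $G\le\PL_+([0,1])$, with $G|_J$ locally moving. If no $K_i$ admits a monotone equivariant surjection to $J$, then some element of $G$ acts non-trivially on $J$ and trivially on every $K_i$.
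\item If an $F$-obstruction generates a group with a single orbital, then that group is locally moving on its orbital.
\item The standard copy of $F$ contains no $F$-obstruction.
\end{enumerate}
\end{cit}

The restriction $G|_J$ is only a quotient of $G$, so Theorem~\ref{thrm:main} does not apply to it directly. This is the reason we allowed actions with a kernel.

\begin{proposition}\label{prop:orbital}
Let $G\le\PL_+([0,1])$ have finitely many orbitals, and let $J$ be an orbital with $G|_J$ locally moving. If $G$ embeds in $V$, then an orientation-preserving homeomorphism $J\to(0,1)$ conjugates $G|_J$ into $F$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thrm:general} and~\ref{thrm:factor}, it suffices to find a local system for the action of $G$ on $J\cong\R$. Let $K$ be the union of the orbitals that admit a monotone equivariant surjection to $J$. Choose one such surjection for each, taking the identity on $J$, and combine them into $\psi\colon K\to J$. For an interval $U\Subset J$, let $H_U$ consist of the elements of $G$ supported in $(U)\psi^{-1}$. Then (L1) and (L2) hold, and $H_U$ fixes $J\setminus U$ pointwise. Let $(M_U)$ be given by Proposition~\ref{prop:M} for the faithful action of $G|_J$, so each $M_U$ is simple. To get (L3) we will show that $H_U|_J$ contains $M_U$.

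Let $N$ be the normal subgroup of elements of $G$ supported in $K$. By Citation~\ref{cit:HM}(i) there is a non-trivial $n\in N|_J$. If $W\cap W.n=\emptyset$ and $1\ne e\in M_W$, then $[e,n]$ is a non-trivial element of $N|_J\cap M_U$ for every $U\supseteq W\cup W.n$. By simplicity $N|_J$ contains $M_U$ for these $U$, and hence for all $U$.

Now fix $U$, and let $f,g\in N$ restrict to arbitrary elements $\bar f,\bar g\in M_U$. If $\bar f$ fixes $z\in J$, then the fiber of $\psi$ over $z$ in each orbital in $K$ is an $f$-invariant point or compact interval. It therefore contains every orbital of $f$ that it meets. Since $f$ has finitely many orbitals,
\[
\Supp(f)\subseteq(\Supp(\bar f)\cup Z_f)\psi^{-1}
\]
for some finite $Z_f\subseteq J$. Define $Z_g$ similarly. Around the points of $(Z_f\cap Z_g)\setminus U$ choose pairwise disjoint intervals, each missing $\Supp(\bar g)$ and containing no other point of $Z_f\cup Z_g$. Choose $k\in G$ that moves each of these points and whose support in $J$ lies in the union of these intervals. Replacing $g$ by $k^{-1}gk$ and $Z_g$ by $Z_g.k$ does not change $\bar g$, and it arranges that $Z_f\cap Z_g\subseteq U$. Now $f$ and $g$ preserve $(U)\psi^{-1}$ and have disjoint supports outside it, so $[f,g]\in H_U$. Thus $H_U|_J$ contains $M_U'=M_U$.
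\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obstruction}]
Let $(f,g)$ be an $F$-obstruction witnessed by $s$. The group $G=\langle f,g\rangle$ has finitely many orbitals; let $J$ be the one containing $s$. The restrictions of $f$ and $g$ to $J$, extended by the identity, are again an $F$-obstruction, so $G|_J$ is locally moving by Citation~\ref{cit:HM}(ii). If $G$ embeds in $V$, then Proposition~\ref{prop:orbital} conjugates these restrictions to a pair in $F$. Rotation numbers are invariant under orientation-preserving conjugacy, so this pair is an $F$-obstruction, contrary to Citation~\ref{cit:HM}(iii).
\end{proof}

\begin{remark}
We do not know whether every finitely generated subgroup of $\PL_+([0,1])$ that embeds in $V$ also embeds in $F$. By Corollary~\ref{cor:obstruction}, this would follow from the conjecture in \cite{hyde23} that a finitely generated subgroup with no $F$-obstruction embeds in $F$.
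\end{remark}

We close by showing that Theorems~\ref{thrm:semiconj} and~\ref{thrm:main} fail for minimal actions in which every interval merely supports a non-trivial element. The example is a construction of Brin \cite{brin05} and Navas \cite{navas04}, with a free group in place of $\Z$.

\begin{example}\label{ex:sharp}
Let $K=\langle a,b\rangle$ be free of rank two, with a right-invariant total order. Choose disjoint open intervals $J_k\subseteq(0,1)$ for $k\in K$, arranged in this order and with dense union. Let $K$ act on $\R$ with support in $(0,1)$, with $k$ sending each $J_h$ affinely to $J_{hk}$. Let $t$ be the increasing affine map of $\R$ taking $(0,1)$ to $J_1$, and set $E=\langle K,t\rangle$. The intervals $(0,1).t^{-n}$ exhaust $\R$. For each $n$ the intervals $(0,1).tk_1\cdots tk_n$, for $k_i\in K$, have dense union in $(0,1)$, and their maximal length tends to $0$ as $n\to\infty$. So $E$ can move any bounded set into any open interval. In particular the action is minimal, and every interval supports a conjugate of $K$.

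To embed $E$ in $V$, take five disjoint cones $U_0,A_\pm,B_\pm$ with union $U\ne\Cantor$. Let $a,b\in V$ be supported in $U$, with $(U\setminus A_-).a=A_+$ and $(U\setminus B_-).b=B_+$, and let $t\in V$ take $U$ to $U_0$. By ping-pong the sets $U_0.k$, for $k\in K$, are pairwise disjoint. Put $K_i=t^{-i}Kt^i$. On both $\R$ and $\Cantor$, the group $\langle K_{m+1},\dots,K_n\rangle$ is supported in a set whose $K_m$-translates are pairwise disjoint, so
\[
\langle K_m,\dots,K_n\rangle=\langle K_{m+1},\dots,K_n\rangle\wr K_m\text{.}
\]
By induction, the $K_i$ generate the same abstract group $W$ in both actions, and $t$ acts on it by shifting the index. In neither action can a power $t^j$ with $j>0$ lie in some $\langle K_m,\dots,K_n\rangle$, since that group would then contain $K_{m-j}$. So both actions generate $W\rtimes\Z$, and $E$ embeds in $V$.

On the other hand, $F$ has no non-abelian free subgroups \cite{brin85}, so $E$ does not embed in $F$. By Theorem~\ref{thrm:factor}, no embedding of $E$ in $V$ is semiconjugate to the action on $\R\cup\{\infty\}$.
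\end{example}

\end{document}
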